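# The Nonlinear Phase Portrait of the Critical Friedmann Spacetime at the Big Bang for $p=\sigma\rho$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander, Temple and Vogler showed, order by order in a Taylor expansion at the center, that the pressureless critical Friedmann spacetime is a saddle rest point $SM$ of the spherically symmetric Einstein–Euler equations. We determine the phase portrait near $SM$ for the full nonlinear equations, for every equation of state $p=\sigma\rho$ with $0\le\sigma<1$, on a region containing the particle horizon. We find the eigenvalues at all orders and realize every positive one by exact solutions. The nearby solutions which emerge from $SM$ at the Big Bang form a Lipschitz hypersurface if $\sigma<1/9$, one side of a hypersurface if $\sigma=1/9$, and a full neighborhood if $\sigma>1/9$. At $\sigma=1/9$ the approach to $SM$ is logarithmic. For $\sigma$ slightly below $1/9$, an inhomogeneous self-similar spacetime bifurcates from $SM$ and is the Big Bang of an open set of solutions.

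## 1 Introduction

Since Friedmann's work of 1922, the flat expanding universe has been the basic model of the Big Bang, and since Lifshitz [4] its linear perturbations have been understood. The nonlinear question is harder. Given a universe close to the critical ($k=0$) Friedmann spacetime at one time, does it come from a Friedmann Big Bang? In this paper we answer that question for radial perturbations, near the center of symmetry, at every subluminal constant sound speed.

### 1.1 Mathematical Background

Smoller, Temple and Vogler [3] wrote the Einstein–Euler equations in variables $(t,\xi=r/t)$, in which the critical Friedmann spacetime is a rest point $SM$. For $p=0$, an expansion in even powers of $\xi$ closes at each order and gives the STV ODE. Alexander, Temple and Vogler [1,2] found the eigenvalues $2n/3$ and $(2n-5)/3$ of $SM$ in these ODE. One negative eigenvalue is pure gauge and exactly one is physical. They concluded that the unstable manifold of $SM$ has codimension one, and that the Big Bang is generically not self-similar beyond leading order [1, Theorems 8 and 9].

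These are statements about Taylor coefficients, and the passage to solutions of the PDE is deferred in [1]. For dust, the explicit Lemaître–Tolman–Bondi solutions offer another route. With pressure there are no such formulas and the expansion does not close. The radiation case is named in [1] as work in progress.

Anguige and Tod [5] constructed Big Bangs with pressure from data on an isotropic singularity, which does not decide what happens to general data at a positive time. The nonlinear stability theorems for the Friedmann Big Bang in [13,14] use a scalar field or a stiff fluid. The stability theorem of [18] concerns the opposite limit $t\to\infty$.

After time reversal our problem is one of self-similar collapse, studied by Ori and Piran [6] and reviewed in [19]. A numerical search by Harada and Maeda [7] at small $\sigma$ found no growing mode of the Friedmann solution. Mitsuda and Tomimatsu [8] later found one in a low pressure approximation. Harada [9] proved a kink instability for $0<\sigma\le1/3$; it requires a discontinuous density gradient and lies outside our function spaces. Nonlinear radial stability has been proved for the Newtonian Larson–Penston collapse [10]. We know of no earlier nonlinear description of a neighborhood of $SM$ with pressure.

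### 1.2 The Role of the Pressure

The physical negative eigenvalue $-1/3$ of [1] continues to
$$\lambda_{B2}=\frac{9\sigma-1}{3(1+\sigma)},$$
and all the other eigenvalues remain positive. We prove that the sign of $\lambda_{B2}$ governs the full PDE. Thus the picture of [1] holds for exact solutions when $\sigma<1/9$, and it is reversed when $\sigma>1/9$, in particular for radiation. We also resolve the transition. At $\sigma=1/9$ the dynamics reduce to $y'=\frac{35}{108}y^2$ at leading order, and just below $1/9$ a second self-similar spacetime takes over from $SM$.

The linearized equations are in substance those of Lifshitz, and the new content is nonlinear. We get around the failure of closure as follows. Pressure couples each Taylor coefficient to the next higher one, so truncation fails. For the same reason, the polynomials of bounded degree form an invariant *subspace* of the linearized flow, and an energy estimate controls the quotient by this subspace. Combining high order energy estimates with a topological argument for finitely many modes is a method from the theory of implosions [12], see also [10]. Taylor coefficients at the center play a related role in [11].

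## 2 Statement of Results

We set $\kappa=8\pi G=1$, fix $0\le\sigma<1$, and write
$$b=\frac{1+3\sigma}{2},\qquad \gamma=1+b,\qquad \nu=2-3b=\frac{1-9\sigma}{2}.$$

### 2.1 The Self-Similar PDE

Standard Schwarzschild coordinates break down at the Hubble radius. We therefore keep the area radius $r$ but use slices orthogonal to the fluid:
$$g=-\alpha^2dt^2+\Gamma^{-2}(dr-\alpha U\,dt)^2+r^2d\Omega^2 .$$
Here $t$ is proper time at $r=0$, and the fluid four-velocity is $D_t=\alpha^{-1}\partial_t+U\partial_r$. With a regular center, the Einstein–Euler equations take the Misner–Sharp form [15,16]
$$D_t\rho=-(1+\sigma)\rho\,\frac{(r^2U)_r}{r^2},\qquad D_tU=-\frac{\sigma\Gamma^2}{1+\sigma}\frac{\rho_r}{\rho}-\frac{m}{r^2}-\frac{\sigma\rho r}{2},\tag{2.1}$$
where $\rho_c=\rho(t,0)$ and
$$m=\frac12\int_0^r\rho\,r'^2dr',\qquad \Gamma^2=1+U^2-\frac{2m}{r},\qquad \alpha=\Big(\frac{\rho}{\rho_c}\Big)^{-\sigma/(1+\sigma)}.$$
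The constraints are already solved, so $(\rho,U)$ are free data.

Define $h$, $s$, $x$ and $\varphi$ by
$$\rho_c=3h^2,\qquad s=\int_t^{t_0}h\,dt',\qquad |x|=hr,\qquad \rho=3h^2\varrho,\qquad \varrho=e^{(1+\sigma)\varphi}.$$
Thus **$s$ increases toward the Big Bang**, and $\varphi(s,0)=0$. We regard $x$ as a point of $\mathbb R^3$ and $U$ as a radial vector field. Put
$$\psi=\operatorname{div}U-3,\qquad \theta=1+\tfrac13\psi(s,0),\qquad \mathcal Af(x)=3\int_0^1f(\lambda x)\lambda^2d\lambda .$$
Since $\operatorname{div}(x\mathcal Af)=3f$, we have $U=x+\frac13x\mathcal A\psi$.

**Theorem 1 (The self-similar PDE).** *Equations (2.1) are equivalent to $h_s=\gamma\theta h$ together with the autonomous system*
$$\varphi_s+V\cdot\nabla\varphi=\alpha\operatorname{div}U-3\theta,\qquad U_s+V\cdot\nabla U=\sigma\alpha\Gamma^2\nabla\varphi+\alpha Gx,\tag{2.2}$$
*where*
$$\alpha=e^{-\sigma\varphi},\quad V=\gamma\theta x-\alpha U,\quad \Gamma^2=1+|U|^2-|x|^2\mathcal A\varrho,\quad G=\tfrac12\mathcal A\varrho+\tfrac32\sigma\varrho .$$

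We take $X=(\varphi,\psi)$ as the unknown. The critical Friedmann spacetime $SM$ is the rest point $X=0$.

Fix any $L\ge3$ and let $B=\{|x|\le L\}$. Radial light rays have speeds $V\pm\alpha\Gamma$, which equal $b|x|\pm1$ at $SM$. So $B$ contains the particle horizon $|x|=1/b\le2$. Near $SM$ all characteristics leave $B$ as $s$ increases, and no boundary condition is needed.

For $j\ge2$, let $\mathcal X^j$ be the space of pairs of radial functions with $\varphi(0)=0$ that lie in
$$H^{j+1}(B)\times H^j(B)\ \text{ if }\sigma>0,\qquad H^j(B)\times H^j(B)\ \text{ if }\sigma=0 .$$
Its norm is written $\|\cdot\|_j$.

Suppose a solution converges to a small rest point $X_\infty$ as $s\to\infty$. Then $h$ grows exponentially, so $\rho_c$ blows up after finite proper time. Measuring $t$ from that moment gives *time since the Big Bang*, $t=\int_s^\infty h^{-1}ds'$, and
$$ht=\int_0^\infty\exp\Big(-\gamma\int_s^{s+\tau}\theta\Big)d\tau\longrightarrow\frac1{\gamma\theta_\infty}.\tag{2.3}$$
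Hence $|x|$ is asymptotically a constant multiple of $\xi=r/t$. If $X\to0$, then $\rho t^2\to4/(3(1+\sigma)^2)$ uniformly on $B$. If the convergence is exponential, then $t\sim Ce^{-\gamma s}$.

### 2.2 The Eigenvalues of $SM$

The linearization of (2.2) at $SM$ is $X_s=\mathcal LX$, where
$$\mathcal L\begin{pmatrix}\varphi\\ \psi\end{pmatrix}=\begin{pmatrix}-bx\cdot\nabla\varphi-3\sigma\varphi+\psi-\psi(0)\\ -bx\cdot\nabla\psi+\sigma\Delta\varphi+\gamma\varphi+(1-b)\psi-\gamma\psi(0)\end{pmatrix}.\tag{2.4}$$
Define the *rates*
$$\mu_{An}=2nb\quad(n\ge1),\qquad \mu_{Bn}=(2n-1)b-2\quad(n\ge2),$$
and set $\omega_j=(j-\frac12)b-2$.

**Theorem 2 (The eigenvalues).** *Let $j\ge5$. The spectrum of $\mathcal L$ on $\mathcal X^j$ in the half-plane $\operatorname{Re}z>-\omega_j$ consists of the numbers $-\mu$, where $\mu$ runs over the rates below $\omega_j$, counted with algebraic multiplicity. The generalized eigenvectors are even polynomials.*

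A mode $e^{-\mu s}$ behaves like $t^{\mu/\gamma}$. In the convention of [1], the eigenvalues of $SM$ are therefore
$$\lambda_{An}=\frac{2n(1+3\sigma)}{3(1+\sigma)},\qquad \lambda_{Bn}=\frac{(2n-1)(1+3\sigma)-4}{3(1+\sigma)} .$$
At $\sigma=0$ these agree with [1]. The gauge eigenvalue $\lambda_{B1}=-1$ is absent because $X$ is invariant under translation of $t$.

The smallest rate is $\mu_{B2}=-\nu$. It is simple, and its eigenvector is
$$R=\Big(|x|^2,\ \frac{4\sigma}{1-\sigma}+\gamma|x|^2\Big),\qquad \mathcal LR=\nu R .$$

### 2.3 Invariant Manifolds at Every Order

Let $\omega>0$ be a number which is not a rate, and let $k\ge8$ satisfy $\omega_{k-2}>\omega$. From here on $k$ is a regularity index. Let $\mathcal Y$ be the span of the generalized eigenvectors with rates below $\omega$, and let $\Pi$ be the spectral projection onto $\mathcal Y$.

**Theorem 3.** *There are $\epsilon,\epsilon_1>0$ and a map $\Phi$ from $\{Z\in\ker\Pi:\|Z\|_k\le\epsilon\}$ to $\mathcal Y$, satisfying*
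$$|\Phi(Z)|\le C\|Z\|_k^2,\qquad |\Phi(Z)-\Phi(\tilde Z)|\le C\|Z-\tilde Z\|_{k-1},$$
*with the following properties. The solution of (2.2) with data $Z+\Phi(Z)$ exists for all $s\ge0$ and obeys*
$$\|X(s)\|_k\le C\|Z\|_ke^{-\omega s}.$$
*It is the only solution with $(1-\Pi)X(0)=Z$ which stays in the ball $\|X\|_k\le\epsilon_1$ and is $O(e^{-\omega s})$.*

The codimension of this graph is the number of rates below $\omega$.

**Corollary 1.** *Let $\lambda>0$ be any of the $\lambda_{An}$, $\lambda_{Bn}$. For large $k$ there is an exact solution emerging from $SM$ with $\|X\|_{k-2}=t^{\lambda+o(1)}$ as $t\to0$.*

### 2.4 The Phase Portrait

Now fix any $k\ge8$ and choose
$$\max(0,-\nu)<\omega<\min(2b,\,5b-2).$$
Then $\omega<\omega_{k-2}$, the space $\mathcal Y$ is spanned by $R$, and $\Pi X=\ell(X)R$ for a bounded functional $\ell$. The graph of $\Phi$ is a Lipschitz hypersurface $\mathcal W$ through $SM$. Its two sides are distinguished by the sign of
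$$d(X)=\ell(X)-\ell\big(\Phi(X-\Pi X)\big).$$
We say that a solution *escapes* if it reaches $\|X\|_k=\epsilon_1$ at finite $s$.

**Theorem 4 (The phase portrait).** *For each $\sigma\in[0,1)$ there are $0<\epsilon<\epsilon_1$ such that the following holds for all data with $\|X(0)\|_k\le\epsilon$. Write $d=d(X(0))$. If $d=0$, then $X=O(e^{-\omega s})$. If $d\neq0$, there are three cases, with all errors measured in $\mathcal X^k$.*

1. *If $\sigma<1/9$, the solution escapes.*
2. *If $\sigma>1/9$, the solution exists for all $s\ge0$, and*
$$X(s)=y_\infty e^{\nu s}R+o(e^{\nu s}),\qquad y_\infty d>0 .$$
3. *If $\sigma=1/9$, the solution escapes when $d>0$. When $d<0$ it exists for all $s\ge0$, and*
$$X(s)=-\frac{108}{35\,s}R+O\Big(\frac{\ln s}{s^2}\Big).$$

### 2.5 The Exchange of Stability

In case 1 the radii shrink as $\sigma\uparrow1/9$. The next theorem describes a neighborhood of fixed size.

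**Theorem 5.** *For each $k\ge8$ there are $\delta>0$ and $0<\epsilon<\epsilon_1$ such that, for all $\sigma\in(\frac19-\delta,\frac19)$, system (2.2) has a rest point*
$$X_*=-\frac{54}{35}(1-9\sigma)R+O\big((1-9\sigma)^2\big)\quad\text{in }\mathcal X^k,$$
*with $\|X_*\|_k<\epsilon$ and $d(X_*)<0$. Every solution with $\|X(0)\|_k\le\epsilon$ behaves as follows.*

- *If $d<0$, it exists for all $s\ge0$ and $\|X(s)-X_*\|_{k-1}=O(e^{-\nu s/2})$.*
- *If $d=0$, it converges to $SM$.*
- *If $d>0$, it escapes.*

By (2.3), $X_*$ is an exactly self-similar spacetime. It is not a Friedmann spacetime, since its density has a strict local maximum at the center of each slice. It is the Big Bang of an open set of solutions, and $\mathcal W$ is the boundary of this set within the $\epsilon$-ball.

### 2.6 Cosmological Interpretation

For $\sigma=0$, case 1 of Theorem 4 is the PDE counterpart of the description of the Big Bang in Theorems 8 and 9 of [1]. For radiation, case 2 gives the opposite conclusion. Every small radial perturbation comes from a self-similar Friedmann Big Bang at the center, and off $\mathcal W$ it departs from $SM$ like $t^{1/2}$.

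These generic Big Bangs are not among those constructed in [5]. The Weyl scalar is $\Psi_2=\rho/6-m/r^3=\frac12h^2(\varrho-\mathcal A\varrho)$, so in case 2
$$\frac{\Psi_2}{\rho}=\frac{1+\sigma}{15}\,y_\infty e^{\nu s}|x|^2+o(e^{\nu s}),$$
which is of exact order $t^{\lambda_{B2}}$. At an isotropic singularity with conformal factor $\Omega$, one has $\Psi_2=O(\Omega^{-2})$ and $\rho\simeq\Omega^{-3(1+\sigma)}$. This would give $\Psi_2/\rho=O(t^{\lambda_{A1}})$, but $\lambda_{B2}<\lambda_{A1}$.

## 3 The Equations and the Energy Estimate

### 3.1 Proof of Theorem 1

We first check that (2.1) implies the two remaining Misner–Sharp equations. Since $(\alpha(\rho+p))_r=\alpha\rho_r$, the first equation of (2.1) reads
$$(r^2\rho)_t=-\big(\alpha(\rho+p)r^2U\big)_r .$$
Integration gives $D_tm=-\frac12pr^2U$. Differentiating the formula for $\Gamma^2$ then gives $D_t\Gamma=\Gamma U\alpha_r/\alpha$.

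At $r=0$, the first equation of (2.1) is $h_t=-\gamma\theta h^2$, that is, $h_s=\gamma\theta h$. Therefore
$$\partial_t|_r=-h(\partial_s+\gamma\theta x\cdot\nabla),\qquad \partial_r=h\,\partial_{|x|},\qquad \frac m{r^2}=\frac h2|x|\mathcal A\varrho .$$
Substituting in (2.1) and dividing by $h$ gives (2.2). The steps are reversible. ∎

### 3.2 The Structure of the Nonlinearity

A regular radial vector field is determined by its divergence. So the second equation of (2.2) is equivalent to
$$\psi_s+V\cdot\nabla\psi=\sigma\alpha\Gamma^2\Delta\varphi+\mathcal T(X),$$
where
$$\mathcal T=-\partial_iV^l\partial_lU^i+\sigma\nabla(\alpha\Gamma^2)\cdot\nabla\varphi+\operatorname{div}(\alpha Gx).$$
To first order in $X$,
$$V=bx+\tfrac\gamma3\psi(0)x-\tfrac13x\mathcal A\psi+\sigma\varphi x,\qquad \alpha G=b+\sigma\varphi+\tfrac\gamma3\mathcal A\varphi .$$
Hence $\mathcal T(0)=0$, and the linear part of $\mathcal T$ is $\mathcal T_1=\gamma\varphi+(1-b)\psi-\gamma\psi(0)$. This proves (2.4), and the system becomes
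$$X_s=\mathcal LX+\mathcal N(X),\qquad \mathcal N(X)=\mathcal Q(X)X+\mathcal G(X).\tag{3.1}$$
Here, for $W=(W_1,W_2)$,
$$\mathcal Q(X)W=\begin{pmatrix}-(V-bx)\cdot\nabla W_1+(\alpha-1)W_2\\ -(V-bx)\cdot\nabla W_2+\sigma(\alpha\Gamma^2-1)\Delta W_1\end{pmatrix},\qquad \mathcal G(X)=\begin{pmatrix}3(\alpha-1+\sigma\varphi)\\ \mathcal T-\mathcal T_1\end{pmatrix}.$$
The first components of $\mathcal LW$, $\mathcal Q(X)W$ and $\mathcal G(X)$ vanish at $x=0$, so the condition $\varphi(0)=0$ is preserved.

For radial $f$ we have $x\mathcal Af=3\nabla F$, where $\Delta F=f$ and $F|_{\partial B}=0$. Elliptic regularity gives
$$\|x\mathcal Af\|_{H^{j+1}}\le C\|f\|_{H^j}.$$
Also, $H^j(B)$ is an algebra for $j\ge2$. It follows that $U$, $V$, $\alpha$, $\Gamma^2$ and $\alpha Gx$ are analytic functions of small $X\in\mathcal X^j$ with values in $H^{j+1}$. This includes the case $\sigma=0$, where $\alpha=1$ and $G=\frac12\mathcal A\varrho$. Consequently:

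- $\mathcal G:\mathcal X^j\to\mathcal X^j$ is analytic and vanishes to second order at $0$.
- $\mathcal Q(X):\mathcal X^{j+1}\to\mathcal X^j$ depends analytically on $X\in\mathcal X^j$, and $\mathcal Q(0)=0$.
- $\mathcal N:\mathcal X^{j+1}\to\mathcal X^j$ is analytic and vanishes to second order at $0$.

### 3.3 The Energy Estimate

With $\Gamma=\Gamma(X)$, define
$$E_j[W]^2=\int_B\mathsf e\,dx,\qquad \mathsf e=\gamma|\nabla^jW_1|^2+|\nabla^jW_2|^2+\sigma\Gamma^2|\nabla^{j+1}W_1|^2 .$$

**Lemma 1.** *Let $5\le j\le k$, let $X$ solve (3.1) with $\|X\|_k$ small, and let $W_s=\mathcal LW+\mathcal Q(X)W+f$. Then*
$$\frac{d}{ds}E_j[W]\le-\omega_jE_j[W]+C\big(\|X\|_k\|W\|_j+\|f\|_j\big).$$

*Proof.* Put $P_i=\nabla^jW_i$ and $\mathcal D=\partial_s+V\cdot\nabla$. We use $\nabla^j(x\cdot\nabla)=(x\cdot\nabla+j)\nabla^j$, and the fact that $\nabla^j$ annihilates the constant $W_2(0)$. This gives
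$$\begin{aligned}
\mathcal DP_1&=-(jb+3\sigma)P_1+P_2+\mathrm{Err},\\
\mathcal DP_2&=(1-b-jb)P_2+\gamma P_1+\sigma\alpha\Gamma^2\Delta P_1+\mathrm{Err},\\
\mathcal D\nabla P_1&=-\big((j+1)b+3\sigma\big)\nabla P_1+\alpha\nabla P_2+\mathrm{Err}.
\end{aligned}$$
The last equation is used only if $\sigma>0$. The coefficients $V-bx$, $\alpha-1$ and $\alpha\Gamma^2-1$ are $O(\|X\|_k)$ in $H^{k+1}$. The usual product and commutator estimates therefore give
$$\|\mathrm{Err}\|_{L^2}\le C\big(\|X\|_k\|W\|_j+\|f\|_j\big).$$

Multiply the three equations by $\gamma P_1$, $P_2$ and $\sigma\Gamma^2\nabla P_1$, add, and integrate over $B$. The terms of highest order combine into $\sigma\alpha\Gamma^2\operatorname{div}(P_2\cdot\nabla P_1)$. After integration by parts, with $\mathbf n$ the outer normal, the boundary contribution is
$$\int_{\partial B}\Big(-\tfrac12(V\cdot\mathbf n)\,\mathsf e+\sigma\alpha\Gamma^2P_2\cdot\partial_{\mathbf n}P_1\Big)\le-\frac12\int_{\partial B}\big(V\cdot\mathbf n-\sqrt\sigma\,\alpha\Gamma\big)\mathsf e\le0 .$$

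In the interior, $\operatorname{div}V-3b$, $\mathcal D\Gamma^2$ and $\nabla(\alpha\Gamma^2)$ are $O(\|X\|_k)$ in $L^\infty$. The matrix
$$\mathsf K=\begin{pmatrix}-3\sigma&1\\ \gamma&1-b\end{pmatrix}$$
is self-adjoint for the form $\gamma|P_1|^2+|P_2|^2$. Its eigenvalues are $-2b$ and $2-b$, with eigenvectors $(1,-1)$ and $(1,\gamma)$. So the remaining terms in $\frac12\frac d{ds}E_j^2$ are at most
$$\big(\tfrac32b-jb+2-b\big)E_j^2=-\omega_jE_j^2 .$$
Every error term contains a factor bounded by $E_j$, and the lemma follows. ∎

For $\sigma>0$ the principal part is symmetric hyperbolic in $(W_1,\nabla W_1,W_2)$. For $\sigma=0$ it is a pair of transport equations. In both cases $\partial B$ is an outflow boundary, and the nonlocal terms lose no derivatives. The standard iteration [17] therefore applies.

Small data in $\mathcal X^k$ have a unique solution in $C(\mathcal X^k)\cap C^1(\mathcal X^{k-1})$. It continues as long as $\|X\|_k$ stays small, and it depends continuously on the data in the $\mathcal X^{k-1}$ norm. Likewise, $\mathcal L$ generates a semigroup $S(s)$ on each $\mathcal X^j$. Lemma 1 extends to these solutions by mollification. Differential inequalities below are understood in integrated form.

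## 4 The Spectrum of $SM$

By (2.4), $\mathcal L$ is block triangular on even polynomials, because $\sigma\Delta$ lowers the degree. On the constants $(0,\psi_0)$ it acts by $1-b-\gamma=-2b=-\mu_{A1}$. In degree $2(n-1)\ge2$ the diagonal block is $\mathsf K-2(n-1)b$, whose eigenvalues are $-\mu_{An}$ and $-\mu_{Bn}$.

**Lemma 2.** *Let $j\ge5$ and $\omega<\omega^+<\omega_j$, with no rate in $[\omega,\omega^+]$. Let $\mathcal Y$ be the span of the polynomial generalized eigenvectors with rates below $\omega$. There is a bounded projection $\Pi:\mathcal X^j\to\mathcal Y$, independent of $j$ and commuting with $S(s)$, such that*
$$\|S(s)(1-\Pi)W\|_j\le Ce^{-\omega^+s}\|W\|_j .$$

*Proof.* Let $\mathcal P\subset\mathcal X^j$ be the invariant subspace of pairs of polynomials of degree less than $j$. The rates from degrees $\ge j$ are at least $(j+1)b-2>\omega_j$, so $\mathcal Y\subset\mathcal P$.

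Let $\pi$ be the $L^2$-orthogonal projection onto $\mathcal P$. At $X=0$, the kernel of $E_j$ is $\mathcal P$. By Rellich's theorem, $E_j[W]$ is then equivalent to $\|(1-\pi)W\|_j$. Lemma 1 with $X=0$ and $f=0$ gives
$$\|(1-\pi)S(s)W\|_j\le Ce^{-\omega_js}\|W\|_j .$$

The operator $\pi\mathcal L$ is bounded on $\mathcal X^j$. Thus $P(s)=\pi S(s)W$ solves the finite-dimensional ODE
$$P'=\mathcal LP+f_0,\qquad f_0=\pi\mathcal L(1-\pi)S(s)W=O\big(e^{-\omega_js}\|W\|_j\big).$$
Let $\pi_{\mathcal Y}$ be the spectral projection of $\mathcal P$ onto $\mathcal Y$, and set
$$\Pi W=\pi_{\mathcal Y}\pi W+\int_0^\infty e^{-s\mathcal L}\,\pi_{\mathcal Y}f_0(s)\,ds .$$
The integral converges because $\omega<\omega_j$. Variation of constants gives the stated decay of $S(s)(W-\Pi W)$.

No nonzero element of $\mathcal Y$ decays this fast, so the decay characterizes $\Pi W$. Hence $\Pi$ is a projection, commutes with $S(s)$, and does not depend on $j$. ∎

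On $\ker\Pi$ the spectrum of $\mathcal L$ lies in $\operatorname{Re}z\le-\omega^+$. Letting $\omega\uparrow\omega_j$ proves Theorem 2.

## 5 The Invariant Manifolds

### 5.1 The Basic Inequalities

Let $\omega$ and $k$ be as in Section 2.3. Choose $0<\omega^-<\omega<\omega^+<\omega_{k-2}$ with no rate in $[\omega^-,\omega^+]$. Give $\mathcal Y$ a Euclidean norm with $\langle\mathcal LY,Y\rangle\ge-\omega^-|Y|^2$. For $j\in\{k-1,k\}$ put
$$\zeta_j[W]=\sup_{\tau\ge0}e^{\omega^+\tau}\|S(\tau)(1-\Pi)W\|_{k-2}+E_j[W].$$
By Lemma 2, and because $E_j$ vanishes on $\mathcal Y$, this is equivalent to $\|(1-\Pi)W\|_j$.

The first term of $\zeta_j$ contracts at rate $\omega^+$ under $S$. It is estimated by Duhamel's formula in $\mathcal X^{k-2}$, where the loss of one derivative in $\mathcal Q$ is harmless. The second term is estimated by Lemma 1.

For a small solution $X$, take $W=X$ and $f=\mathcal G(X)$. With $Y=\Pi X$ and $\zeta=\zeta_k[X]$, we obtain
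$$|Y'-\mathcal LY|\le C\|X\|_k^2,\qquad \zeta'\le-\omega^+\zeta+C\|X\|_k^2 .\tag{5.1}$$

For two small solutions, take $W=X-\tilde X$ and $\beta=\|X\|_k+\|\tilde X\|_k$. Then
$$f=\big(\mathcal Q(X)-\mathcal Q(\tilde X)\big)\tilde X+\mathcal G(X)-\mathcal G(\tilde X),\qquad \|f\|_{k-1}\le C\beta\|W\|_{k-1}.$$
With $Y_W=\Pi W$ and $\zeta_W=\zeta_{k-1}[W]$, this gives
$$|Y_W'-\mathcal LY_W|\le C\beta(|Y_W|+\zeta_W),\qquad \zeta_W'\le-\omega^+\zeta_W+C\beta(|Y_W|+\zeta_W).\tag{5.2}$$

Choose $\epsilon_1$ so small that $\beta\le2\epsilon_1$ implies $4C\beta\le\min(\omega-\omega^-,\omega^+-\omega)$. Then
$$(|Y_W|-\zeta_W)'\ge-\omega\,(|Y_W|-\zeta_W).$$
So the cone $|Y_W|\ge\zeta_W$ is invariant while both solutions stay in the $\epsilon_1$-ball. Inside this cone,
$$|Y_W|'\ge-\tfrac12(\omega+\omega^-)|Y_W| .\tag{5.3}$$

### 5.2 Proof of Theorem 3

Set $\Phi(0)=0$, and let $\eta=\|Z\|_k>0$ be small. Consider data $Z+Y_0$ with $|Y_0|\le\eta$. Fix $M$, independent of $\eta$, with $\zeta(0)<M\eta$.

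As long as $|Y|\le\eta e^{-\omega s}$, we have $\zeta<M\eta e^{-\omega s}$. Indeed, at a first time of equality (5.1) would give
$$(e^{\omega s}\zeta)'\le-(\omega^+-\omega)M\eta+C\eta^2<0 .$$
So the solution continues at least until $|Y|=\eta e^{-\omega s}$. At such a time,
$$(e^{\omega s}|Y|)'\ge(\omega-\omega^-)\eta-C\eta^2>0 .$$
The exit is thus transversal, and the exit time is continuous in $Y_0$ wherever it is finite.

If every solution exited, the value of $e^{\omega s}Y$ at the exit time would define a retraction of the ball $|Y_0|\le\eta$ onto its boundary. This is impossible, so some solution never exits. (If $\mathcal Y=\{0\}$, no exit can occur.) Call its initial value $Y_0=\Phi(Z)$. It satisfies the required decay estimate. Since $e^{\omega^-s}|Y|\to0$, (5.1) gives
$$|\Phi(Z)|\le C\int_0^\infty e^{\omega^-s}\|X\|_k^2\,ds\le C\eta^2 .$$

Finally, take two solutions which stay in the $\epsilon_1$-ball and are $O(e^{-\omega s})$. If $|Y_W(0)|>\zeta_W(0)$, then (5.3) contradicts this decay. Hence
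$$|Y_W(0)|\le\zeta_W(0)\le C\|Z-\tilde Z\|_{k-1}.$$
This proves both uniqueness and the Lipschitz bound. ∎

### 5.3 Proof of Corollary 1

Let $\mu=\gamma\lambda$. Choose $\omega<\mu<\omega'<2\omega$ so that $\mu$ is the only rate in $[\omega,\omega']$, and take $k$ with $\omega_{k-2}>\omega'$. Let $\Pi'$ be the projection associated with $\omega'$.

Apply Theorem 3 with $Z$ an eigenvector of rate $\mu$ and small norm $\eta$. Then $\|\mathcal N(X)\|_{k-2}\le C\eta^2e^{-2\omega s}$. By Duhamel's formula, $(1-\Pi')X$ is $O(e^{-\omega's})$ in $\mathcal X^{k-2}$. So is $\Pi X$, on integrating its equation from $s=\infty$. The remaining component satisfies
$$(\Pi'-\Pi)X=S(s)Y_\infty+O(e^{-\omega's}),$$
where
$$Y_\infty=Z+\int_0^\infty e^{-s\mathcal L}(\Pi'-\Pi)\mathcal N(X)\,ds=Z+O(\eta^2)\neq0 .$$
Thus $\|X\|_{k-2}=e^{-(\mu+o(1))s}$. Since $t\sim Ce^{-\gamma s}$, the claim follows. ∎

### 5.4 Proof of Theorem 4 for $\sigma\neq1/9$

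The case $d=0$ is Theorem 3. Let $d\ne0$, and write $y=\ell(X)$. Let $\tilde X$ be the solution starting on $\mathcal W$ with the same projection onto $\ker\Pi$, so that $\|\tilde X\|_k\le C\epsilon e^{-\omega s}$.

For $W=X-\tilde X$ and $y_W=\ell(W)$, we have $y_W(0)=d$ and $\zeta_W(0)=0$. So $W$ stays in the cone. By (5.2), until $X$ escapes,
$$y_W\text{ has the sign of }d,\qquad (\ln|y_W|)'=\nu+O(\beta).\tag{5.4}$$

If $\sigma<1/9$, then $\nu>0$. For small $\epsilon_1$, (5.4) makes $|y_W|$ grow exponentially, so $X$ escapes.

If $\sigma>1/9$, then $-\omega^+<\nu<0$, and (5.1) gives
$$(|y|+\zeta)'\le\nu(|y|+\zeta)+C(|y|+\zeta)^2 .$$
Therefore $X$ is global and $\|X\|_k\le C\epsilon e^{\nu s}$. Now $\beta$ is integrable, so by (5.4) $e^{-\nu s}y_W$ tends to a nonzero limit $y_\infty$ with the sign of $d$. Finally, $\tilde X=o(e^{\nu s})$ because $\omega>-\nu$, and $\zeta=o(e^{\nu s})$ by (5.1). This proves case 2. ∎

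## 6 The Phase Portrait Near $\sigma=1/9$

In this section $\nu\ge0$ is small. The two lowest rates are $-\nu$ and approximately $4/3$, so we may take
$$\omega^-=\tfrac12,\qquad \omega=\tfrac34,\qquad \omega^+=1 .$$
The spectral gap is uniform, so all constants in Sections 3–5 are uniform in $\sigma$.

### 6.1 The Quadratic Coefficient

Let $\mathcal B$ be the symmetric bilinear form with $\mathcal N(X)=\mathcal B(X,X)+O(\|X\|^3)$, and put $c_\sigma=\ell(\mathcal B(R,R))$.

**Lemma 3.** $c_\sigma=\frac{35}{108}+O(\nu)$.

*Proof.* The components of $\mathcal B(R,R)$ are polynomials of degree at most four. On such polynomials, $\ell$ is the left eigenvector of $\mathcal L$ for the simple eigenvalue $\nu$, normalized by $\ell(R)=1$. So $c_\sigma$ is smooth in $\sigma$, and it suffices to take $\sigma=\frac19$, $b=\frac23$, $\gamma=\frac53$.

Let $q=|x|^2$ and $X=yR$. Then $\varphi=yq$, $\psi=y(\frac12+\frac53q)$, and
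$$\begin{aligned}
U&=x\big[1+y(\tfrac16+\tfrac13q)\big],\\
\alpha&=1-\tfrac19yq+\tfrac1{162}y^2q^2+O(y^3),\\
V&=x\big[\tfrac23+y(\tfrac19-\tfrac29q)+y^2(\tfrac1{54}q+\tfrac5{162}q^2)\big]+O(y^3),\\
\alpha\Gamma^2&=1+\tfrac29yq+O(y^2),\\
\alpha G&=\tfrac23+\tfrac49yq+\tfrac{103}{567}y^2q^2+O(y^3).
\end{aligned}$$

By (2.2), the coefficient of $y^2$ in $\varphi_s$ is
$$-2q(\tfrac19-\tfrac29q)-\tfrac19q(\tfrac12+\tfrac53q)+\tfrac1{54}q^2=-\tfrac5{18}q+\tfrac5{18}q^2 .$$
The coefficient of $y^2$ in $U_s$ is $x$ times
$$-(\tfrac1{54}q+\tfrac5{162}q^2)-(\tfrac19-\tfrac29q)(\tfrac16+q)+\tfrac4{81}q+\tfrac{103}{567}q^2=-\tfrac1{54}-\tfrac7{162}q+\tfrac{47}{126}q^2 .$$
Taking the divergence, we find
$$\mathcal B(R,R)=\Big(-\tfrac5{18}q+\tfrac5{18}q^2,\ -\tfrac1{18}-\tfrac{35}{162}q+\tfrac{47}{18}q^2\Big).$$

On pairs $(\varphi_2q+\varphi_4q^2,\ \psi_0+\psi_2q+\psi_4q^2)$, the linear equations are
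$$\varphi_2'=-\tfrac53\varphi_2+\psi_2,\qquad \psi_2'=\tfrac53\varphi_2-\psi_2+\tfrac{20}9\varphi_4,$$
$$\varphi_4'=-3\varphi_4+\psi_4,\qquad \psi_4'=\tfrac53\varphi_4-\tfrac73\psi_4,$$
together with an equation for $\psi_0$, which does not feed back. The conserved functional with $\ell(R)=1$ is
$$\ell=\tfrac38\big(\varphi_2+\psi_2+\tfrac{35}{36}\varphi_4+\tfrac5{12}\psi_4\big).$$
Therefore
$$c_{1/9}=\frac38\cdot\frac{-180-140+175+705}{648}=\frac{35}{108}.\qquad∎$$

### 6.2 Proof of Theorem 4 for $\sigma=1/9$, and of Theorem 5

Again the case $d=0$ is Theorem 3, so let $d\neq0$. Since $X=yR+O(\zeta)$,
$$y'=\nu y+c_\sigma y^2+O\big(|y|^3+|y|\zeta+\zeta^2\big).\tag{6.1}$$

*Step 1: Control of $\zeta$ by $y^2$.* Write the errors in (5.1) as $C(y^2+\zeta^2)$ and put $K=4C$. Using $\nu\ge0$, and taking $\epsilon_1$ small,
$$(\zeta-Ky^2)'\le-\zeta+C(1+2K|y|)(y^2+\zeta^2)\le-\tfrac12(\zeta-Ky^2).$$
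So until $X$ escapes,
$$\zeta\le Ky^2+\zeta(0)e^{-s/2}.\tag{6.2}$$

*Step 2: Solutions which do not escape.* Suppose $X$ never escapes. For small $\epsilon_1$, (5.4) gives $|y_W|\ge|d|e^{-s/8}$, while $\ell(\tilde X)=O(e^{-3s/4})$. So for large $s$, $y$ has the sign of $d$ and $|y|\ge\frac12|d|e^{-s/8}$. By (6.2) and (6.1), for large $s$,
$$\zeta\le2Ky^2,\qquad y'=y\big(\nu+c_\sigma y+O(y^2)\big),\tag{6.3}$$
with a uniform constant in the error term.

If $d>0$, this gives $y'\ge\frac12c_\sigma y^2$ with $y>0$, so $y$ blows up. This is a contradiction. Hence every solution with $d>0$ escapes.

*Step 3: Solutions with $d<0$ do not escape.* Fix $\eta$ small compared with $\epsilon_1$, and take $\epsilon=\eta^2$ and $\nu\le\eta^3$. By (5.4), $y\le\ell(\tilde X)\le C\eta^2$.

While $y\ge-\eta$, (6.2) gives $\zeta\le C\eta^2$, and so $\|X\|_k\le C\eta<\epsilon_1$. At $y=-\eta$, (6.1) gives $y'\ge c_\sigma\eta^2-C\eta^3>0$. Thus $y>-\eta$ for all $s$, the solution never escapes, and (6.3) holds for large $s$ with $y<0$.

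*Step 4: The case $\nu=0$.* By (6.3), $(1/y)'=-c_{1/9}+O(y)$. This gives first $y=O(1/s)$, and then $1/y=-c_{1/9}s+O(\ln s)$. Since $\zeta=O(s^{-2})$, case 3 of Theorem 4 follows.

*Step 5: The case $\nu>0$.* For a large fixed $C_1$ and $y\in[-\eta,0)$, (6.3) shows that

- $y'>0$ when $y\le-\nu/c_\sigma-C_1\nu^2$;
- $y'<0$ when $y\ge-\nu/c_\sigma+C_1\nu^2$.

In both cases $|y'|$ is bounded below on compact subsets of $[-\eta,0)$. So $y$ enters the interval between these two values and stays there. Hence, for large $s$,
$$\Big\|X+\frac\nu{c_\sigma}R\Big\|_k\le C\nu^2 .\tag{6.4}$$

Let $X$ and $\hat X$ be two solutions satisfying (6.4) for $s\ge s_1$, and now let $W=X-\hat X$. In $\mathcal X^{k-2}$,
$$\mathcal N(X)-\mathcal N(\hat X)=-\frac{2\nu}{c_\sigma}\mathcal B(R,W)+O\big(\nu^2\|W\|_{k-1}\big).$$
Apply $\ell$, and use (5.2) with $\beta\le C\nu$. This gives
$$|y_W|'\le(-\nu+C\nu^2)|y_W|+C\nu\zeta_W,\qquad \zeta_W'\le-\tfrac12\zeta_W+C\nu|y_W| .$$
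For small $\nu$, the quantity $F=|y_W|+4C\nu\zeta_W$ therefore satisfies
$$F'\le-\tfrac\nu2F .$$

Take $\hat X=X(\cdot+\tau)$ with $\tau\ge0$. Then $\|X(s+\tau)-X(s)\|_{k-1}=O(e^{-\nu s/2})$, uniformly in $\tau$. So $X(s)$ converges in $\mathcal X^{k-1}$, at this rate, to a limit $X_*$. The same inequality shows that the limit is the same for all solutions with $d<0$. Such solutions exist, for example those starting at small negative multiples of $R$.

By weak compactness, $X_*$ lies in $\mathcal X^k$ and satisfies (6.4). With Lemma 3 and $\nu=(1-9\sigma)/2$, this gives the stated expansion. Since $X_s$ converges in $\mathcal X^{k-2}$ to $\mathcal LX_*+\mathcal N(X_*)$ while $X$ stays bounded, $X_*$ is a rest point.

Finally, $\|X_*\|_k\le C\eta^3<\epsilon$. The constant solution $X_*$ neither escapes nor tends to $0$, so $d(X_*)<0$. ∎

## 7 Conclusions

The saddle found in [1] is a feature of the full Einstein–Euler equations, and it persists with pressure exactly up to $\sigma=1/9$. Beyond that value $SM$ is a source in forward time, so a self-similar Friedmann Big Bang at the center is the rule for small radial perturbations. The transition takes place through an exchange of stability with an inhomogeneous self-similar spacetime.

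Our results assume spherical symmetry and small data, and they concern a region $r\lesssim t$ of arbitrary fixed size. They do not describe escaping solutions after they leave the neighborhood of $SM$. Nor do they extend to positive pressure the late-time decay to $k<0$ Friedmann spacetimes studied in [1]. It is natural to expect that $X_*$ lies on the relativistic Larson–Penston branch of [6], but we have not proved this.

## References

1. C. Alexander, B. Temple, Z. Vogler, *The instability of the critical Friedmann spacetime at the Big Bang as an alternative to dark energy*, arXiv:2510.14228.
2. C. Alexander, B. Temple, Z. Vogler, *Cosmic accelerations characterize the instability of the critical Friedmann spacetime*, arXiv:2412.00643.
3. J. Smoller, B. Temple, Z. Vogler, *An instability of the standard model of cosmology creates the anomalous acceleration without dark energy*, Proc. R. Soc. A 473 (2017).
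4. E. Lifshitz, *On the gravitational stability of the expanding universe*, J. Phys. (USSR) 10 (1946).
5. K. Anguige, K. P. Tod, *Isotropic cosmological singularities I. Polytropic perfect fluid spacetimes*, arXiv:gr-qc/9903008.
6. A. Ori, T. Piran, *Naked singularities and other features of self-similar general-relativistic gravitational collapse*, Phys. Rev. D 42 (1990).
7. T. Harada, H. Maeda, *Convergence to a self-similar solution in general relativistic gravitational collapse*, arXiv:gr-qc/0101064.
8. E. Mitsuda, A. Tomimatsu, *Breakdown of self-similar evolution in homogeneous perfect fluid collapse*, arXiv:gr-qc/0610042.
9. T. Harada, *Stability criterion for self-similar solutions with perfect fluids in general relativity*, Class. Quantum Grav. 18 (2001).
10. Y. Guo, M. Hadžić, J. Jang, M. Schrecker, *Nonlinear stability of the Larson–Penston collapse*, arXiv:2509.12435.
11. J. Chen, S. Shkoller, V. Vicol, *Smooth and stable Euler implosions*, arXiv:2605.00808.
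12. F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, *On the implosion of a compressible fluid II: Singularity formation*, Ann. of Math. 196 (2022).
13. I. Rodnianski, J. Speck, *Stable Big Bang formation in near-FLRW solutions to the Einstein-scalar field and Einstein-stiff fluid systems*, Selecta Math. 24 (2018).
14. F. Beyer, T. Oliynyk, *Localized big bang stability for the Einstein-scalar field equations*, Arch. Ration. Mech. Anal. 248 (2024).
15. C. Misner, D. Sharp, *Relativistic equations for adiabatic, spherically symmetric gravitational collapse*, Phys. Rev. 136 (1964).
16. P. Lasky, A. Lun, *Generalized Lemaître–Tolman–Bondi solutions with pressure*, Phys. Rev. D 74 (2006).
17. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975).
18. L. Bernhardt, D. Fajman, Z. Wyatt, *Nonlinear stability of Einstein-de Sitter universes*, arXiv:2607.09326.
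19. C. R. Clark, G. L. Pimentel, *A guide to the critical collapse of a perfect fluid*, arXiv:2612.11898.
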